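\documentclass[10pt]{article}
\usepackage[english]{babel}
\usepackage{amsmath,amsfonts,amssymb,amsthm,mathtools}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Pbb}{\mathbb{P}}
\newcommand{\Tc}{\mathcal{T}}
\newcommand{\Qc}{\mathcal{Q}}
\newcommand{\Dc}{\mathcal{D}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Ec}{\mathcal{E}}
\DeclareMathOperator{\sinc}{sinc}
\DeclareMathOperator{\arccosh}{arccosh}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}

\title{Exact minimax risk for the deconvolution of repeated measurements with unknown noise}
\author{Claude}
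\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A random vector $X$ is measured twice, with independent additive errors of unknown distributions. When the Laplace transform of $X$ has finite order $\rho$, Capitao-Miniconi, Gassiat and Leh\'ericy estimate its density at rate $(\log\log n/\log n)^{2\beta/\rho}$ over Sobolev classes, and they show that this rate is optimal for $\rho=1$. We determine the asymptotic minimax risk, constant included, for every $\rho$, every smoothness $\beta$ and every dimension. More generally, we treat every class of signals defined by bounds on the moments. If the bounds satisfy Carleman's condition, the risk is given by an explicit formula. If they do not, the model is not identifiable. A single estimator, which has no tuning parameter and needs no moment of the noise, attains the exact risk on all the identifiable classes at once.
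\end{abstract}

\section{Introduction}

In a deconvolution problem, one wants the density of a signal $X$ that is only seen through additive noise. When each copy of $X$ is measured twice with independent errors, the law of the noise need not be known in advance. This goes back to Kotlarski \cite{Ko67}. The estimators of \cite{LV98} and \cite{CK15} rely on his identity and require characteristic functions without zeros. This condition is weakened in \cite{Ne07} and \cite{EW12}.

Building on \cite{GLL22}, Capitao-Miniconi, Gassiat and Leh\'ericy \cite{CGL24} allow the characteristic function of the noise to vanish anywhere. In exchange they assume that $\E[\exp(\lambda^\top X)]\leq a\exp(b\|\lambda\|^\rho)$ for some finite $\rho$. They prove identifiability, and they bound the quadratic risk over Sobolev classes of order $\beta$ by a constant times $(\log\log n/\log n)^{2\beta/\rho}$. Their matching lower bound covers $\rho=1$ and $\beta\geq1/2$, that is, compactly supported signals, for which the same rate had appeared in \cite{Me07}. Their estimator is tuned using $\beta$, a scale parameter and an upper bound on $\rho$, and its analysis uses a second moment of the noise. They ask whether heavier tails can be allowed.

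This paper gives the exact risk for the whole range of tails. Its contributions are the following.

\begin{itemize}
\item A class of signals defined by moment bounds $M_k$ is identifiable for every noise if and only if $\sum_k M_{k-1}/M_k=\infty$ (Theorem \ref{thm:id}). This includes exponential tails, and tails such as $\exp(-x/\log x)$.
\item Under this condition, the minimax risk over a Sobolev ball of squared radius $L$ is
\begin{equation*}
(1+o(1))\,\frac{L-L_0}{(2\pi)^d}\,h_n^{-2\beta}.
\end{equation*}
Here $L_0$ is the smallest squared Sobolev norm in the class, and $h_n$ is an explicit frequency computed from $(M_k)$. See Theorems \ref{thm:upper}, \ref{thm:lower} and \ref{thm:exact}.
\item For the classes of \cite{CGL24}, this proves that their rate is minimax for all $\rho\geq1$ and $\beta>0$, and it gives the constant. For exponential tails, $h_n$ is of order $\log\log n$ (Corollary \ref{cor:examples}).
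\item One estimator attains this risk, with its constant, simultaneously for all tails, smoothness levels, radii and noise classes. No moment of the noise is assumed. The lower bound holds even when the noise distribution is known.
\end{itemize}

The central step is to extrapolate a characteristic function from a neighborhood of the origin, a strategy used in \cite{Me07,GLL22,CGL24}. Deterministic versions of this problem are studied in \cite{BDM18} for entire functions of finite order, by weighted potential theory, and in \cite{IN20} for super-exponentially decaying functions. Quantitative polynomial approximation under Carleman's condition is developed in \cite{KW25}. What we need is the exact range of extrapolation, for an arbitrary moment sequence, and with a tail condition on only one of the two distributions being compared. Exact constants for deconvolution with known supersmooth noise, in another regime where the bias dominates, are obtained in \cite{BT08}.

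Section \ref{sec:setting} presents the model, Section \ref{sec:estimator} the estimator and Section \ref{sec:rates} the risk bounds. Section \ref{sec:discussion} lists what remains open, and Section \ref{sec:proofs} contains the proofs.

\section{Setting and identifiability theorem}
\label{sec:setting}

We observe $n$ independent copies $Y_1,\dots,Y_n$ of
\begin{equation}
\label{eq:model}
Y=(Y^{(1)},Y^{(2)})=(X+\varepsilon^{(1)},\,X+\varepsilon^{(2)}),
\end{equation}
where $X,\varepsilon^{(1)},\varepsilon^{(2)}$ are independent random vectors in $\R^d$. The law of $(\varepsilon^{(1)},\varepsilon^{(2)})$ is denoted by $\Q$. We write $\Phi_Z$ for the characteristic function of $Z$, and $\Phi_g(t)=\int e^{it^\top x}g(x)dx$ for a function $g$. On vectors, $\|\cdot\|$ is the Euclidean norm and $\|\cdot\|_1$ the $\ell^1$ norm. On functions, $\|\cdot\|_p$ is the $L^p$ norm. A density is identified with its law.

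A translation can be moved from the signal to the noise, so a normalization is needed before a risk can tend to zero. We take $\E[X]=0$. Remark \ref{rem:variants} deals with the other usual choice.

\paragraph{Tails.}
Let $M=(M_k)_{k\geq0}$ be a positive sequence such that $M_0=1$ and the ratios $\mu_k=M_k/M_{k-1}$ are nondecreasing. A \emph{tail class of type $M$} is a convex and weakly closed set $\Tc$ of centered laws on $\R^d$ with the following property. For every $\lambda>1$ there is $A\geq1$ such that
\begin{itemize}
\item[\textbf{(T1)}] every law in $\Tc$ satisfies $\E|u^\top X|^k\leq A\lambda^kM_k$ for all $k\geq0$ and all $u$ with $\|u\|=1$;
\item[\textbf{(T2)}] $\Tc$ contains every centered law such that $\E\|X\|_1^k\leq A^{-1}\lambda^{-k}M_k$ for all $k\geq1$.
\end{itemize}
Here are three examples. The second and third are checked in Section \ref{proof:cor}.
\begin{itemize}
\item[(E1)] The centered laws with $\E\|X\|^k\leq M_k$ for all $k$. Monotonicity of $(\mu_k)$ is no restriction here. Indeed, moments are log-convex in $k$, so any sequence of bounds can be replaced by its largest log-convex minorant.
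\item[(E2)] For $\rho\geq1$ and $S>0$, the centered laws whose characteristic function lies in the set $\Upsilon_{\rho,S}$ of \cite{CGL24}. This means that $|\E[X^j]|\leq j!\,S^{k}k^{-k/\rho}$ for every multi-index $j$ of length $k\geq1$. The type is $M_k=(S/e)^kk^{k(1-1/\rho)}$.
\item[(E3)] For $\vartheta>0$ and $B>1$, the centered laws with $\E[e^{\vartheta\|X\|}]\leq B$. The type is $M_k=k!\,\vartheta^{-k}$.
\end{itemize}
Carleman's condition reads
\begin{itemize}
\item[\textbf{(C)}] $\sum_{k\geq1}1/\mu_k=\infty$.
\end{itemize}

\paragraph{Smoothness.}
For $\beta>0$, set
\begin{equation*}
\|g\|_{(\beta)}^2=\int_{\R^d}|\Phi_g(t)|^2(1+\|t\|^2)^\beta dt,
\qquad
L_0=\inf\{\|f\|_{(\beta)}^2:\ f\text{ a density in }\Tc\}.
\end{equation*}
By (T2), $L_0$ is finite. Let $\Psi(\Tc,\beta,L)$ be the set of densities $f\in\Tc$ with $\|f\|_{(\beta)}^2\leq L$. By strict convexity this set has at most one element when $L\leq L_0$, so we always assume $L>L_0$.

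\paragraph{Noise.}
For $\nu>0$ and $c_0\in(0,1)$, let $\Qc(\nu,c_0)$ be the set of product laws $\Q$ such that $|\Phi_{\varepsilon^{(j)}}|\geq c_0$ on $[-\nu,\nu]^d$ for $j=1,2$. Every product law belongs to one of these sets. The class used in \cite{CGL24} is the subset of $\Qc(\nu,c_0)$ on which $\E\|\varepsilon^{(1)}\|^2+\E\|\varepsilon^{(2)}\|^2\leq E_0$, for some $E_0>0$.

Our negative results use one particular noise. Let $q$ be the probability density on $\R$ proportional to $(y-\sin y)^2/y^6$. For $\sigma>0$, let $\Q_\sigma$ be the law of $2d$ independent variables with density $\sigma^{-1}q(\cdot/\sigma)$. Since $q$ has finite variance, $\Q_\sigma$ belongs to $\Qc(\nu,c_0)$, and to the class of \cite{CGL24}, when $\sigma$ is small.

\begin{theorem}
\label{thm:id}
Let $\Tc$ be a tail class of type $M$.
\begin{enumerate}
\item[(i)] Assume \textbf{(C)}. Suppose that $(X,\varepsilon^{(1)},\varepsilon^{(2)})$ and $(X',\varepsilon'^{(1)},\varepsilon'^{(2)})$ give the same law of $Y$ in \eqref{eq:model}, and that the law of $X$ is in $\Tc$. Then, for some $v\in\R^d$, $X'$ has the law of $X+v$ and $\varepsilon'^{(j)}$ has the law of $\varepsilon^{(j)}-v$ for $j=1,2$.
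\item[(ii)] Assume that \textbf{(C)} fails. For all $\sigma>0$, $\beta>0$ and $L>L_0$, there are two distinct densities in $\Psi(\Tc,\beta,L)$ that give the same law of $Y$ under the noise $\Q_\sigma$.
\end{enumerate}
\end{theorem}

The proof is in Section \ref{proof:id}. Part (i) extends Theorem 1 of \cite{CGL24}, and it assumes nothing about $X'$. Its principle is classical: analyticity \cite{EW12} and quasi-analyticity \cite{GG21} have already been used to extend Kotlarski's lemma. For us, Theorem \ref{thm:id} mainly shows that the results below cover all the tail classes on which estimation is possible.

\section{Estimation procedure}
\label{sec:estimator}

From now on $X$ has a density $f$. Let $\psi(s,t)=\Phi_f(s+t)\Phi_{\varepsilon^{(1)}}(s)\Phi_{\varepsilon^{(2)}}(t)$ be the characteristic function of $Y$, and let
\begin{equation*}
\tilde\psi_n(s,t)=\frac1n\sum_{l=1}^n\exp\big(is^\top Y_l^{(1)}+it^\top Y_l^{(2)}\big).
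\end{equation*}
We measure the fit of a density $g$ by the contrast of \cite{GLL22,CGL24}, taken in supremum norm over the grid $G_n=n^{-1}\mathbb Z^d\cap[-1,1]^d$:
\begin{equation*}
\Delta_n(g)=\max_{s,t\in G_n}\big|\Phi_g(s+t)\tilde\psi_n(s,0)\tilde\psi_n(0,t)-\tilde\psi_n(s,t)\Phi_g(s)\Phi_g(t)\big|.
\end{equation*}
Let $\Dc_n$ be the set of centered probability densities $g$ such that $\|g\|_2^2\leq\log n$ and $\int\|x\|^2g(x)dx\leq\log n$. Define
\begin{equation*}
\delta_n=\frac{\log n}{\sqrt n},\qquad \Cc_n=\{g\in\Dc_n:\ \Delta_n(g)<\delta_n\}.
\end{equation*}
The estimator is
\begin{equation}
\label{eq:estimator}
\widehat f_n=\text{the element of smallest $L^2$ norm in the closed convex hull of }\Cc_n\text{ in }L^2(\R^d),
\end{equation}
with $\widehat f_n=0$ if $\Cc_n$ is empty. Selecting the smallest element compatible with the data is the residual method of regularization theory.

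On $\Dc_n$, the bound on the second moment turns convergence in $L^2$ into convergence in $L^1((1+\|x\|)dx)$. So $\Dc_n$ is closed and convex, and $\Delta_n$ and each map $g\mapsto\Phi_g(t)$ are continuous on it. In particular, $\widehat f_n$ is a probability density when $\Cc_n\neq\emptyset$. Also, $\Cc_n$ is open in the separable space $\Dc_n$, so it can be replaced in \eqref{eq:estimator} by its intersection with a fixed countable dense set. This shows that $\widehat f_n$ is measurable.

The definition involves none of $M$, $\Tc$, $\beta$, $L$, $\nu$, $c_0$. The candidates $g$ satisfy no tail condition beyond the second moment. Their positivity will be enough to control them.

\section{Rates of convergence}
\label{sec:rates}

We first define the frequency $h_n$. For $x\in\R$, $b>0$, $s>0$ and $m\geq0$, set
\begin{gather*}
Q(x)=\sup_{k\geq0}\log\frac{|x|^k}{M_k}=\sum_{k\geq1}\log^+\frac{|x|}{\mu_k},
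\qquad
\kappa(b)=\frac2\pi\sum_{k:\,\mu_k<b}\arccos\frac{\mu_k}{b},\\
a_s=\inf\{b>0:\ \kappa(b)\geq s\},
\qquad
H(m)=\int_0^m\frac{ds}{a_s}.
\end{gather*}
The functions $Q$ and $\kappa$ may take the value $+\infty$. The $a_s$ are the Mhaskar--Rakhmanov--Saff numbers of the weight $e^{-Q}$. They are finite, nondecreasing and at least $\mu_1$. Hence $H$ is concave and
\begin{equation}
\label{eq:Hbounds}
m/a_m\leq H(m)\leq m/\mu_1 .
\end{equation}
Lemma \ref{lem:abel} shows that $H$ is unbounded exactly under \textbf{(C)}. Finally, define $m_n$ and $h_n$ by
\begin{equation}
\label{eq:hn}
m_n\log\big(1+H(m_n)\big)=\tfrac12\log n,\qquad h_n=H(m_n).
\end{equation}
Under \textbf{(C)}, $h_n\to\infty$ and $h_n=O(\log n)$. Informally, the sample reveals $m_n$ moments of $X$, and $m$ moments determine $\Phi_X$ up to the frequency $H(m)$. The next proposition makes this precise.

\begin{proposition}
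\label{prop:extra}
Let $\eta\in(0,1)$, $r>0$, $B\geq1$, and let $K\geq1$ be an integer. There is a constant $C$, depending only on these and on $M$, with the following property. Let $Z$ and $Z'$ be real random variables such that $\E[e^{Q(Z)}]\leq B$ and $|\Phi_Z-\Phi_{Z'}|\leq\delta$ on $[-r,r]$. Then, for every $m$ such that $H(m)\geq C$,
\begin{equation*}
\sup_{|t|\leq(1-\eta)H(m)}|\Phi_Z(t)-\Phi_{Z'}(t)|\leq C\,H(m)^{-K}+\delta\,\big(C\,H(m)\big)^m .
\end{equation*}
\end{proposition}

The proof is in Section \ref{proof:extra}. No condition is imposed on the tails of $Z'$, which is why the estimator does not need to know $M$.

\subsection{Upper bound}

\begin{theorem}
\label{thm:upper}
Let $\Tc$ be a tail class of type $M$ and assume \textbf{(C)}. Let $\nu>0$, $c_0,\eta\in(0,1)$ and $K\geq1$. There are $C$ and $n_0$ such that, for all $n\geq n_0$, all $\Q\in\Qc(\nu,c_0)$ and all densities $f\in\Tc$ with $\|f\|_2^2\leq\log n$,
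\begin{equation}
\label{eq:oracle}
\E_{f,\Q}\|\widehat f_n-f\|_2^2\leq\frac1{(2\pi)^d}\int_{\|t\|>(1-\eta)h_n}|\Phi_f(t)|^2dt+Ch_n^{-K}.
\end{equation}
Consequently, for all $\beta>0$ and $L>L_0$,
\begin{equation}
\label{eq:upper}
\limsup_{n\to\infty}\ h_n^{2\beta}\sup_{f\in\Psi(\Tc,\beta,L)}\ \sup_{\Q\in\Qc(\nu,c_0)}\E_{f,\Q}\|\widehat f_n-f\|_2^2\leq\frac{L-L_0}{(2\pi)^d}.
\end{equation}
\end{theorem}

The proof is in Section \ref{proof:upper}. Inequality \eqref{eq:oracle} needs no smoothness. It shows that $\widehat f_n$ is consistent for every square integrable $f\in\Tc$ and every noise with independent components.

\subsection{Lower bound}

\begin{theorem}
\label{thm:lower}
Let $\Tc$ be a tail class of type $M$ and assume \textbf{(C)}. For all $\sigma>0$, $\beta>0$ and $L>L_0$,
\begin{equation*}
\liminf_{n\to\infty}\ h_n^{2\beta}\ \inf_{\widehat f}\ \sup_{f\in\Psi(\Tc,\beta,L)}\E_{f,\Q_\sigma}\|\widehat f-f\|_2^2\geq\frac{L-L_0}{(2\pi)^d},
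\end{equation*}
where $\widehat f$ ranges over all estimators, including those that depend on $\Q_\sigma$.
\end{theorem}

The proof is in Section \ref{proof:lower}. Like those of \cite{Me07,GLL22,CGL24}, it uses two hypotheses and a band-limited noise. It replaces their orthogonal polynomials by an explicit function with vanishing moments, which is available for every sequence $M$. It also bounds a $\chi^2$ distance rather than an $L^1$ distance, which is needed to obtain the factor $\frac12$ in \eqref{eq:hn}.

\subsection{Adaptivity and explicit constants}

Theorems \ref{thm:upper} and \ref{thm:lower} together give our main result.

\begin{theorem}
\label{thm:exact}
Let $\Tc$ be a tail class of type $M$ and assume \textbf{(C)}. Let $\beta>0$ and $L>L_0$, and write $\Psi=\Psi(\Tc,\beta,L)$. Let $\Qc$ be either $\Qc(\nu,c_0)$ or the noise class of \cite{CGL24}. Then, as $n\to\infty$,
\begin{equation*}
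\inf_{\widehat f}\sup_{f\in\Psi,\,\Q\in\Qc}\E_{f,\Q}\|\widehat f-f\|_2^2
\ \sim\ \sup_{f\in\Psi,\,\Q\in\Qc}\E_{f,\Q}\|\widehat f_n-f\|_2^2
\ \sim\ \frac{L-L_0}{(2\pi)^d}\,h_n^{-2\beta}.
\end{equation*}
\end{theorem}

Thus adaptation costs nothing, even in the constant, and the constant does not depend on $\nu$, $c_0$ or $E_0$. The frequency $h_n$ is easy to evaluate.

\begin{corollary}
\label{cor:examples}
Theorem \ref{thm:exact} applies to the following classes.
\begin{enumerate}
\item[(a)] For the class (E2) of \cite{CGL24}, with any $\rho\geq1$ and $S>0$,
\begin{equation*}
h_n\sim\frac{\rho\,c_\rho}{S}\Big(\frac{e\rho}{2}\,\frac{\log n}{\log\log n}\Big)^{1/\rho},
\qquad
c_\rho=\Big(\frac2\pi\int_0^{\pi/2}(\sin\theta)^{\frac{\rho}{\rho-1}}d\theta\Big)^{1-1/\rho},\quad c_1=1.
\end{equation*}
\item[(b)] For the class (E3) of exponential tails, $h_n\sim\frac{2\vartheta}{\pi}\log\log n$.
\item[(c)] For the class (E1) with $\mu_k=\vartheta^{-1}k\log(e+k)$, $h_n\sim\frac{2\vartheta}{\pi}\log\log\log n$.
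\end{enumerate}
\end{corollary}

Case (a) sharpens the upper bound, the adaptation result and the lower bound of \cite{CGL24} (their Theorems 2, 3 and 4). The frequency $h_n$ does not depend on $d$, whereas their cutoff carries a factor of at most $e^{-(5d+3)/2}$. Case (b) covers, after centering, the Gamma and bilateral Gamma signals that they simulate outside the scope of their theory. In case (c), replacing $\log(e+k)$ by any power of it larger than $1$ destroys identifiability.

\begin{remark}
\label{rem:variants}
Two variants follow from the same proofs.

First, Theorem \ref{thm:exact} is unchanged with any fixed number $p\geq2$ of measurements. The estimator uses two of them, and only the constants in \eqref{eq:Fy} change in the lower bound.

Second, one may center the noise instead of the signal. Drop the centering from the definition of a tail class, keeping (T2) as it is, and use the noise class of \cite{CGL24} with $\E[\varepsilon^{(1)}]=0$. In $\Dc_n$, replace $\int xg=0$ by $\|\int xg-n^{-1}\sum_lY_l^{(1)}\|<n^{-1/4}$. By Chebyshev's inequality, $f$ meets this constraint with probability $1-O(n^{-1/2})$. On that event \eqref{eq:nearzero} still holds, and this is the only use of the centering in the upper bound. The noise $\Q_\sigma$ is centered, so the lower bound is unaffected.
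\end{remark}

\section{Discussion and perspectives}
\label{sec:discussion}

For tail classes described by moments, the worst-case quadratic risk in model \eqref{eq:model} is now known to first order. Three points are not settled here.

\begin{itemize}
\item The supremum over the noise is attained, asymptotically, by a band-limited law. For ordinary smooth noise, polynomial rates are possible under further assumptions \cite{CK15}. We do not claim that $\widehat f_n$ attains them.
\item Tail conditions that are not equivalent to bounds on absolute moments, such as one-sided conditions, are not covered.
\item The estimator \eqref{eq:estimator} is a theoretical construction. We have no efficient algorithm for it and we report no simulations. Since $h_n$ grows slowly, the constants may describe the risk only for very large $n$.
\end{itemize}

\section{Proofs}
\label{sec:proofs}

The positive constants $c$ and $C$ may change from line to line. They may depend on the fixed parameters of the statement being proved, but not on $n$, $m$, $\delta$, or the particular distributions. We write $\sinc y=(\sin y)/y$ and $\ell(y)=\arccosh(\max(1,|y|))$. The Chebyshev polynomials $T_k$ satisfy $|T_k(y)|\leq e^{k\ell(y)}$ on $\R$ and $|T_k(z)|\leq(1+2|z|)^k$ on $\C$.

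\subsection{Proof of Proposition \ref{prop:extra}}
\label{proof:extra}

The first lemma writes $Q$ as a superposition of Green functions of intervals. It is a case of the representation of Buyarov and Rakhmanov \cite{BR99}, and we check it directly.

\begin{lemma}
\label{lem:abel}
For all $x\in\R$, $\int_0^\infty\ell(x/a_s)\,ds=Q(x)$. Moreover, $\lim_{m\to\infty}H(m)=\frac2\pi\sum_k1/\mu_k$.
\end{lemma}

\begin{proof}
Let $R=\lim_k\mu_k$. If $R<\infty$, then $\kappa=\infty$ on $(R,\infty)$, so $a_s\leq R$ for all $s$. In that case both sides of the second identity are infinite, and so are both sides of the first when $|x|>R$.

On $(0,R)$, $\kappa$ is continuous and is locally a finite sum. The image of Lebesgue measure by $s\mapsto a_s$ therefore coincides on $(0,R)$ with
\begin{equation*}
d\kappa(b)=\frac2\pi\sum_k\frac{\mu_k\,\mathbf 1_{b>\mu_k}}{b\sqrt{b^2-\mu_k^2}}\,db .
\end{equation*}
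Let $0<\mu<x$. Write $\ell(x/b)=\int_b^x(y^2-b^2)^{-1/2}dy$ for $b<x$, and substitute $w=b^{-2}$ in the inner integral below. This gives
\begin{equation*}
\frac2\pi\int_\mu^x\frac{\ell(x/b)\,\mu\,db}{b\sqrt{b^2-\mu^2}}
=\int_\mu^x\frac2\pi\int_\mu^y\frac{\mu\,db}{b\sqrt{(y^2-b^2)(b^2-\mu^2)}}\,dy
=\int_\mu^x\frac{dy}{y}=\log\frac x\mu .
\end{equation*}
Summing over $\mu=\mu_k$ proves the first identity for $|x|\leq R$. When $R=\infty$, the second identity follows from $\int_\mu^\infty\mu\, b^{-2}(b^2-\mu^2)^{-1/2}db=1/\mu$.
\end{proof}

\begin{lemma}
\label{lem:cheb}
For $\eta\in(0,1)$ there are $c_*,C_*>0$ with the following property. For every integer $k\geq1$ and every real $v$ with $|v|\leq(1-\eta)k$, there is a polynomial $p$ of degree at most $k$ such that
\begin{equation*}
|e^{ivy}-p(y)|\leq C_*e^{-c_*k}e^{k\ell(y)}\quad(y\in\R),
\qquad
|p(z)|\leq4^k(1+2|z|)^k\quad(z\in\C).
\end{equation*}
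\end{lemma}

\begin{proof}
Expand $e^{ivy}=\sum_{j\geq0}\gamma_jT_j(y)$. Shifting the contour in the Fourier coefficients of $e^{iv\cos\theta}$ gives $|\gamma_j|\leq2e^{|v|\sinh u-ju}$ for every $u\geq0$. In particular the expansion converges everywhere. Let $p=\sum_{j\leq k}\gamma_jT_j$. The second bound follows from $|\gamma_j|\leq2$.

Fix $u>0$ such that $(1-\eta)\sinh(3u)<3u$. Then also $(1-\eta)\sinh u<u$. If $\ell(y)\leq2u$, the coefficient bound at $3u$ gives
\begin{equation*}
|e^{ivy}-p(y)|\leq2e^{|v|\sinh3u}\sum_{j>k}e^{j(\ell(y)-3u)}\leq Ce^{k((1-\eta)\sinh3u-3u)}e^{k\ell(y)}.
\end{equation*}
If $\ell(y)>2u$, then $|e^{ivy}|\leq e^{-2uk}e^{k\ell(y)}$, and the coefficient bound at $u$ gives
\begin{equation*}
|p(y)|\leq2e^{|v|\sinh u}\sum_{j\leq k}e^{j(\ell(y)-u)}\leq Ce^{k((1-\eta)\sinh u-u)}e^{k\ell(y)}.\qedhere
\end{equation*}
\end{proof}

We now multiply such approximations over many scales. As in the classical Chebyshev--Markov inequalities, we want the error to be bounded by a polynomial.

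\begin{lemma}
\label{lem:onesided}
Let $\eta\in(0,1)$ and $K\geq1$. There is $C$ such that, whenever $H=H(m)\geq C$ and $|t|\leq(1-\eta)H$, there are polynomials $P$ and $W$ of degree at most $m$ with
\begin{align}
|e^{itx}-P(x)|\leq W(x)&\leq CH^{-K}e^{Q(x)}&&(x\in\R),\label{eq:PW1}\\
|P(z)|+|W(z)|&\leq C^m(1+2|z|H/m)^m&&(z\in\C).\label{eq:PW2}
\end{align}
\end{lemma}

\begin{proof}
It suffices to treat $\eta<1/3$ and $|t|\leq(1-3\eta)H$. By \eqref{eq:Hbounds} we may assume $m\geq1$ and $H\geq e$. Let $\lambda=1+\eta$ and, for $j\geq1$,
\begin{equation*}
b_j=\mu_1\lambda^j,\qquad I_j=\{s\in(0,m]:\ b_j/\lambda\leq a_s<b_j\}.
\end{equation*}
The sets $I_j$ partition $(0,m]$. Let $k_j$ be the largest even integer not exceeding the length $|I_j|$. With $c_*,C_*$ as in Lemma \ref{lem:cheb}, let
\begin{equation*}
J=\{j\geq1:\ c_*k_j\geq K(j+\log H)\}.
\end{equation*}
This set is finite, and $\sum_{j\in J}k_j\leq m$. Since $\sum_j|I_j|/b_j\geq H/\lambda$,
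\begin{equation*}
\sum_{j\in J}\frac{k_j}{b_j}\geq\frac H\lambda-\sum_{j\geq1}\frac{2+K(j+\log H)/c_*}{b_j}\geq\frac H\lambda-C\log H .
\end{equation*}
For large $H$, we can thus write $t=\sum_{j\in J}t_j$ with $|t_j|b_j\leq(1-\eta)k_j$.

Put $\epsilon_j=C_*e^{-c_*k_j}$, so that $\sum_{j\in J}\epsilon_j\leq CH^{-K}$. Lemma \ref{lem:cheb} gives polynomials $P_j$ of degree at most $k_j$ with $|e^{it_jx}-P_j(x)|\leq\epsilon_je^{k_j\ell(x/b_j)}$. For even $k$ we have $e^{k\ell}\leq3+2T_k\leq5e^{k\ell}$ on $\R$. So the polynomial $W_j(x)=\epsilon_j(3+2T_{k_j}(x/b_j))$ satisfies
\begin{equation*}
|e^{it_jx}-P_j(x)|\leq W_j(x)\leq5\epsilon_je^{k_j\ell(x/b_j)}.
\end{equation*}
Define $P=\prod_{j\in J}P_j$ and $W=\prod_{j\in J}(1+W_j)-1$. Expanding the products and using $|e^{it_jx}|=1$, we get
\begin{equation*}
|e^{itx}-P(x)|\leq W(x)\leq\Big(\prod_{j\in J}(1+5\epsilon_j)-1\Big)\exp\Big(\sum_{j\in J}k_j\ell(x/b_j)\Big).
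\end{equation*}
Since $a_s<b_j$ on $I_j$, the last sum is at most $\int_0^m\ell(x/a_s)ds$, hence at most $Q(x)$ by Lemma \ref{lem:abel}. This proves \eqref{eq:PW1}.

Finally, $|P(z)|+|W(z)|\leq C^m\prod_{j\in J}(1+2|z|/b_j)^{k_j}$. By Jensen's inequality,
\begin{equation*}
\sum_{j\in J}k_j\log\Big(1+\frac{2|z|}{b_j}\Big)\leq\int_0^m\log\Big(1+\frac{2|z|}{a_s}\Big)ds\leq m\log\Big(1+\frac{2|z|H}{m}\Big),
\end{equation*}
which proves \eqref{eq:PW2}.
\end{proof}

We can now prove the proposition. Write $H=H(m)$, assume $m\geq1$ and $H\geq1$, and fix $|t|\leq(1-\eta)H$. The hypothesis on $\Phi_Z-\Phi_{Z'}$ is used as follows: if $F(x)=\int e^{iux}\pi(du)$ for a complex measure $\pi$ on $[-r,r]$, then $|\E F(Z)-\E F(Z')|$ is at most $\delta$ times the total variation of $\pi$.

\emph{Step 1: a band-limited substitute for $x$.} Write $\arcsin y=\sum_{j\geq0}\alpha_jy^{2j+1}$, where $\alpha_j>0$ and $\sum_j\alpha_j=\pi/2$. Set
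\begin{equation*}
\tau=\frac{r}{(2K+2)m},\qquad\xi(x)=\frac1\tau\sum_{j=0}^K\alpha_j\sin^{2j+1}(\tau x).
\end{equation*}
Then $|\xi(x)|\leq|x|$ for all $x$, and $|\xi(x)-x|\leq2\tau^{-1}|\tau x|^{2K+3}$ when $|\tau x|\leq1$.

For $j\leq m$, $\xi^j$ is a trigonometric polynomial with frequencies in $[-r,r]$, and the moduli of its coefficients sum to at most $(\pi/2\tau)^j$. By Cauchy's estimates, every polynomial $p$ of degree at most $m$ therefore satisfies
\begin{equation*}
|\E\,p(\xi(Z))-\E\,p(\xi(Z'))|\leq2\delta\max_{|z|=\pi/\tau}|p(z)|.
\end{equation*}
For the polynomials $P$ and $W$ of Lemma \ref{lem:onesided}, the right side is at most $\delta(CH)^m$ by \eqref{eq:PW2}. Using \eqref{eq:PW1} and $Q(\xi(x))\leq Q(x)$, we obtain
\begin{align*}
|\E e^{it\xi(Z)}-\E e^{it\xi(Z')}|
&\leq\delta(CH)^m+\E W(\xi(Z))+\E W(\xi(Z'))\\
&\leq2\delta(CH)^m+2\,\E W(\xi(Z))\leq2\delta(CH)^m+CH^{-K}.
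\end{align*}

\emph{Step 2: removing $\xi$.} Let $V(y)=(1-\sinc y)^{K+1}$, so that $c\min(1,|y|)^{2K+2}\leq V(y)\leq y^{2K+2}$. By \eqref{eq:Hbounds}, $|t|/\tau\leq Cm^2$. Hence
\begin{equation*}
|e^{itx}-e^{it\xi(x)}|\leq Cm^2V(\tau x)\qquad(x\in\R).
\end{equation*}
We have $\E V(\tau Z)\leq\tau^{2K+2}BM_{2K+2}$. The function $V(\tau\,\cdot)$ is the Fourier transform of a measure on $[-r,r]$ of total variation at most $2^{K+1}$, so $\E V(\tau Z')\leq\E V(\tau Z)+2^{K+1}\delta$. Replacing $\xi(Z)$ and $\xi(Z')$ by $Z$ and $Z'$ thus costs at most $C(m^{-2K}+m^2\delta)$. Since $m\geq\mu_1H$ and $m^2\leq4^m$, the proposition follows. \qed

\medskip
We will apply the proposition to projections of $X$. By (T1), every law in $\Tc$ satisfies, for $\lambda>1$ and $\|u\|=1$,
\begin{equation}
\label{eq:expQ}
\E\big[e^{Q(u^\top X/\lambda^2)}\big]\leq\sum_{k\geq0}\frac{\E|u^\top X|^k}{\lambda^{2k}M_k}\leq\frac{A\lambda}{\lambda-1}.
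\end{equation}

\subsection{Proof of Theorem \ref{thm:upper}}
\label{proof:upper}

We begin with a stable version of Kotlarski's argument. It is a local form of Hyers' stability theorem for Cauchy's equation \cite{Hy41}.

\begin{lemma}
\label{lem:local}
There are absolute constants $\delta_0,C>0$ such that the following holds. Let $\varphi_1,\varphi_2$ be characteristic functions on $\R$, with $|\varphi_1|\geq1/2$ on $[-2r,2r]$. Suppose that, for all $s,t\in[-2r,2r]$,
\begin{equation*}
|\varphi_2(s+t)\varphi_1(s)\varphi_1(t)-\varphi_1(s+t)\varphi_2(s)\varphi_2(t)|\leq\delta\leq\delta_0 .
\end{equation*}
Then there is $v\in\R$ such that $|e^{-ivs}\varphi_2(s)-\varphi_1(s)|\leq C\delta$ on $[-r,r]$.
\end{lemma}

\begin{proof}
Let $\varrho=\varphi_2/\varphi_1$ on $[-2r,2r]$. Taking $t=-s$ shows that $\big||\varrho|-1\big|\leq4\delta$. So $\varrho=|\varrho|e^{i\theta}$ with $\theta$ continuous and odd.

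For $s,t\in[0,r]$, put $D(s,t)=\theta(s+t)-\theta(s)-\theta(t)$. We have $|\varrho(s+t)-\varrho(s)\varrho(t)|\leq8\delta$, hence $|e^{iD}-1|\leq C\delta$. Since $D$ is continuous and $D(0,0)=0$, it follows that $\delta'=\max|D|\leq C\delta$.

Let $v=\theta(r)/r$ and $\theta_0(s)=\theta(s)-vs$. Let $s_0$ maximize $|\theta_0|$ on $[0,r]$. On the one hand, $|\theta_0(2s_0)|\geq2|\theta_0(s_0)|-\delta'$. On the other hand, $|\theta_0(2s_0)|\leq|\theta_0(s_0)|+\delta'$. This is clear if $2s_0\leq r$, and otherwise it follows from $\theta_0(r)=0$, which gives $\theta_0(2s_0)=\theta_0(2s_0-r)+D(r,2s_0-r)$. So $|\theta_0|\leq2\delta'$ on $[0,r]$, and on $[-r,r]$ by oddness.
\end{proof}

In the rest of the proof $n$ is large, uniformly in $f$ and $\Q$. In particular $f\in\Dc_n$. Since $\eta$ is arbitrary, it suffices to prove \eqref{eq:oracle} with $(1-\eta)h_n$ replaced by $T_n^*=(1-\eta)^4h_n$. We may take $K$ to be an integer. As $h_n=O(\log n)$, every negative power of $n$ is $O(h_n^{-K})$.

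\emph{Step 1: the contrast.} Let $\Omega_n$ be the event that $|\tilde\psi_n-\psi|\leq\delta_n/4$ on $G_n^2$. By Hoeffding's inequality,
\begin{equation*}
\Pbb(\Omega_n^c)\leq4(2n+1)^{2d}e^{-(\log n)^2/64}\leq1/n .
\end{equation*}
On $\Omega_n^c$ the loss is at most $4\log n$, so this event contributes $O(h_n^{-K})$ to the risk.

We now work on $\Omega_n$. Replacing $\tilde\psi_n$ by $\psi$ changes the expression inside $\Delta_n(g)$ by at most $3\delta_n/4$, and turns it into $\Phi_{\varepsilon^{(1)}}(s)\Phi_{\varepsilon^{(2)}}(t)R_g(s,t)$, where
\begin{equation*}
R_g(s,t)=\Phi_g(s+t)\Phi_f(s)\Phi_f(t)-\Phi_f(s+t)\Phi_g(s)\Phi_g(t).
\end{equation*}
Since $R_f=0$, we have $f\in\Cc_n$. Let $g\in\Cc_n$ and $\nu_0=\min(\nu,1)$. Then $|R_g|\leq2\delta_n/c_0^2$ at the grid points of $[-\nu_0,\nu_0]^{2d}$. Both $\Phi_f$ and $\Phi_g$ are $\sqrt{\log n}$-Lipschitz, so $|R_g|\leq C\delta_n$ on all of $[-\nu_0,\nu_0]^{2d}$.

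\emph{Step 2: low frequencies.} By (T1), there is $r\in(0,\nu_0/2]$, independent of $f$, such that $|\Phi_f(t)|\geq1/2$ for $\|t\|\leq2r$. Fix a unit vector $u$, and put $\varphi_1(s)=\Phi_f(su)$ and $\varphi_2(s)=\Phi_g(su)$. Lemma \ref{lem:local} gives $v\in\R$ such that
\begin{equation}
\label{eq:lowfreq}
|e^{-ivs}\varphi_2(s)-\varphi_1(s)|\leq C\delta_n\qquad(|s|\leq r).
\end{equation}
The densities $f$ and $g$ have the same mean and have second moments at most $\log n$. Hence
\begin{equation}
\label{eq:nearzero}
|\varphi_2(s)-\varphi_1(s)|\leq C\delta_n\qquad(0\leq s\leq n^{-1/4}).
\end{equation}
It follows that $|e^{-ivs}-1|\leq C\delta_n$ on this whole interval. Therefore $|v|\leq Cn^{1/4}\delta_n=Cn^{-1/4}\log n$.

\emph{Step 3: extrapolation.} Let $X'$ have density $g$, and let $\lambda=1+\eta$. By \eqref{eq:expQ} and \eqref{eq:lowfreq}, Proposition \ref{prop:extra} applies to
\begin{equation*}
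Z=u^\top X/\lambda^2,\qquad Z'=(u^\top X'-v)/\lambda^2,\qquad \delta=C\delta_n .
\end{equation*}
Take $m=(1-\eta)m_n$. By concavity, $(1-\eta)h_n\leq H(m)\leq h_n$. By \eqref{eq:hn} and $h_n\to\infty$,
\begin{equation*}
\delta\,(CH(m))^m\leq C\delta_n\,n^{(1-\eta)/2+o(1)}\leq n^{-\eta/4}.
\end{equation*}
Since $\lambda^{-2}(1-\eta)H(m)\geq T_n^*$, we get $|e^{-ivs}\varphi_2(s)-\varphi_1(s)|\leq Ch_n^{-K}$ for $|s|\leq T_n^*$. The factor $e^{-ivs}$ can be dropped because $|v|h_n=O(h_n^{-K})$. All bounds are uniform in $u$, so
\begin{equation}
\label{eq:uniform}
\sup_{\|t\|\leq T_n^*}|\Phi_g(t)-\Phi_f(t)|\leq Ch_n^{-K}\qquad\text{for all }g\in\Cc_n .
\end{equation}
This inequality passes to the closed convex hull of $\Cc_n$. In particular it holds for $g=\widehat f_n$.

\emph{Step 4: the risk.} The estimator is the projection of $0$ on a closed convex set that contains $f$. Hence $\|\widehat f_n-f\|_2^2\leq\|f\|_2^2-\|\widehat f_n\|_2^2$. By Plancherel's formula and \eqref{eq:uniform},
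\begin{align*}
(2\pi)^d\|\widehat f_n-f\|_2^2
&\leq\int_{\|t\|\leq T_n^*}\big(|\Phi_f|^2-|\Phi_{\widehat f_n}|^2\big)+\int_{\|t\|>T_n^*}|\Phi_f|^2\\
&\leq Ch_n^{d-K}+\int_{\|t\|>T_n^*}|\Phi_f|^2 .
\end{align*}
As $K$ is arbitrary, \eqref{eq:oracle} follows.

\emph{Step 5: Sobolev balls.} For $T>0$, let $L_0(T)$ be the infimum over all laws in $\Tc$ of $\int_{\|t\|\leq T}|\Phi_X(t)|^2(1+\|t\|^2)^\beta dt$. This is a nondecreasing function of $T$, bounded by $L_0$.

Take near-minimizers along a sequence $T\to\infty$. They are tight by (T1), so a subsequence converges weakly to a law in $\Tc$. By Fatou's lemma, the limit has a density with squared Sobolev norm at most $\lim_TL_0(T)$. Hence $L_0(T)\to L_0$.

For $f\in\Psi(\Tc,\beta,L)$ we have $\|f\|_2^2\leq L$ and $\int_{\|t\|>T}|\Phi_f|^2\leq T^{-2\beta}(L-L_0(T))$. Insert this in \eqref{eq:oracle} with $K>2\beta$, let $n\to\infty$, and then let $\eta\to0$. This gives \eqref{eq:upper}. \qed

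\subsection{Proof of Theorem \ref{thm:lower}}
\label{proof:lower}

Fix $\eta\in(0,1)$ with $2\eta<L-L_0$. Put $\lambda=1+\eta$ and $\zeta=\eta\mu_1/(3d)$. Define the envelopes
\begin{equation*}
\Ec(x)=e^{-Q(x)}\min(1,\mu_1^2/x^2),\qquad\Ec_\zeta(x)=\sup_{|y|\leq\zeta}\Ec(x-y).
\end{equation*}
The function $\Ec$ is even, nonincreasing on $[0,\infty)$, and equal to $1$ on $[-\mu_1,\mu_1]$. It satisfies $\int|x|^k\Ec\leq4\mu_1M_k$ for all $k\geq0$.

Let $\omega$ be an even $C^\infty$ probability density on $\R$, supported in $[-3\zeta,3\zeta]$ and positive on $[-2\zeta,2\zeta]$. To a function $g$ on $\R$ we associate the function on $\R^d$
\begin{equation*}
g^\sharp(x)=g(\lambda^2x_1)\prod_{i=2}^d\omega(\lambda^2x_i).
\end{equation*}
The next lemma provides a density of almost minimal norm that can be perturbed inside $\Tc$. It does not use \textbf{(C)}.

\begin{lemma}
\label{lem:room}
There are $c>0$ and a density $f_0\in\Tc$ with $\|f_0\|_{(\beta)}^2\leq L_0+\eta$ such that $f_0+g^\sharp$ is a density in $\Tc$ whenever $g$ is real, $|g|\leq c\,\Ec_\zeta$ and $\int g=\int xg=0$.
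\end{lemma}

\begin{proof}
We first check that $\Ec_\zeta\leq C\,\Ec*\omega$. By symmetry, let $x\geq0$. If $x\geq2\zeta$, then $\Ec\geq\Ec_\zeta(x)$ on $[x-2\zeta,x-\zeta]$. If $x\leq2\zeta$, then $\Ec=1\geq\Ec_\zeta(x)$ on $[0,\zeta]$. Both intervals have length $\zeta$ and lie in $[x-2\zeta,x+2\zeta]$, which proves the claim.

Let $w$ be the probability density proportional to $(\Ec*\omega)^\sharp$. It is even, and $\|w\|_{(\beta)}<\infty$. It is the law of $\lambda^{-2}(Ze_1+U)$, where $e_1$ is the first basis vector, $Z$ has density proportional to $\Ec$, and $\|U\|_1\leq\eta\mu_1$. We have $\|Ze_1+U\|_1\leq\lambda\max(|Z|,\mu_1)$, $\E|Z|^k\leq2M_k$ and $\mu_1^k\leq M_k$. Hence $\int\|x\|_1^kw\leq3\lambda^{-k}M_k$.

Let $A$ be as in (T2) and $\alpha=1/(12A)$. Let $w_0$ be an even $C^\infty$ density supported in $\{\|x\|_1\leq\mu_1/(2A\lambda)\}$, and put $w_1=(1-\alpha)w_0+\alpha w$. Suppose that $\gamma$ is real, $|\gamma|\leq\alpha w$, $\int\gamma=0$ and $\int x\gamma=0$. Then $w_1+\gamma$ is a centered density, and for $k\geq1$,
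\begin{equation*}
\int\|x\|_1^k(w_1+\gamma)\leq\Big(\frac1{2A}+6\alpha\Big)\lambda^{-k}M_k=A^{-1}\lambda^{-k}M_k .
\end{equation*}
So $w_1+\gamma\in\Tc$.

Finally, take a density $f_*\in\Tc$ with $\|f_*\|_{(\beta)}^2<L_0+\eta$. Let $f_0=(1-\theta)f_*+\theta w_1$, with $\theta>0$ so small that $\|f_0\|_{(\beta)}^2\leq L_0+\eta$. For small $c$, the assumptions on $g$ give $|g^\sharp|\leq\theta\alpha w$, $\int g^\sharp=0$ and $\int xg^\sharp=0$. Then $f_0+g^\sharp=(1-\theta)f_*+\theta(w_1+g^\sharp/\theta)$ lies in $\Tc$ by convexity.
\end{proof}

The perturbation is modeled on Szeg\H{o}'s asymptotic formula for orthogonal polynomials, but it is explicit and its moments vanish exactly.

\begin{lemma}
\label{lem:osc}
Assume \textbf{(C)}. For all large $m$, with $H=H(m)$ and $a=a_m$, there are an integer $N\geq m+\eta aH$ and a real function $g$ supported in $[-2a,2a]$ such that
\begin{enumerate}
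\item[(a)] $|g|\leq C\,\Ec_\zeta$ and $\|g\|_2\geq c$;
\item[(b)] $\int x^kg(x)dx=0$ for $0\leq k\leq N$;
\item[(c)] $\int|t|^{2\beta}|\Phi_g|^2\leq\big((1+6\eta)H\big)^{2\beta}\int|\Phi_g|^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $N=\lceil m+\eta aH\rceil$. Let $\varpi$ be the sum of three measures: the image of Lebesgue measure on $(0,m]$ by $s\mapsto a_s$, a mass $2$ at $\mu_1$, and a mass $N-m$ at $a$. Then $\varpi$ is carried by $[\mu_1,a]$, has total mass $N+2$, and satisfies
\begin{equation}
\label{eq:varpi}
H\leq\int\frac{d\varpi(b)}b\leq(1+\eta)H+\frac3{\mu_1}.
\end{equation}

\emph{Step 1: vanishing moments.} Let $\Lambda$ be the inverse of $\cosh$, from the closed upper half-plane onto $\{\operatorname{Re}w\geq0,\ 0\leq\operatorname{Im}w\leq\pi\}$. It is continuous, holomorphic in the interior, and satisfies $\operatorname{Re}\Lambda(z)\geq\log|z|$. For real $y$ we have $\operatorname{Re}\Lambda(y)=\ell(y)$, while $\operatorname{Im}\Lambda(y)$ equals $\pi$, $\arccos y$ or $0$ according as $y<-1$, $|y|\leq1$ or $y>1$. Set
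\begin{equation*}
G(z)=\exp\Big(-\int\Lambda(z/b)\,d\varpi(b)\Big),\qquad\phi(x)=\int\operatorname{Im}\Lambda(x/b)\,d\varpi(b).
\end{equation*}
Since $|G(z)|\leq(a/|z|)^{N+2}$, Cauchy's theorem gives $\int_\R x^kG(x)dx=0$ for $0\leq k\leq N$. Hence the real function
\begin{equation*}
g_0(x)=-\operatorname{Im}G(x)=|G(x)|\sin\phi(x)
\end{equation*}
satisfies (b).

For $|x|>a$ we have $\phi(x)\in\{0,(N+2)\pi\}$, so $g_0(x)=0$. For $|x|\leq a$, we have $\ell(x/a_s)=0$ when $s>m$. Lemma \ref{lem:abel} then gives $|G(x)|\leq e^{-Q(x)-2\ell(x/\mu_1)}\leq\Ec(x)$. Thus $|g_0|\leq\Ec$ on $\R$, and $\|g_0\|_2^2\leq4\mu_1$.

\emph{Step 2: the frequency near the origin.} On $(-\mu_1,\mu_1)$ we have $g_0=\sin\phi$ and $\phi'(x)=-\int(b^2-x^2)^{-1/2}d\varpi(b)$. Fix $x_0\in(0,\mu_1/4]$ with $(1-4x_0^2/\mu_1^2)^{-1/2}\leq1+\eta$. By \eqref{eq:varpi}, for large $m$,
\begin{equation}
\label{eq:phase}
H\leq|\phi'|\leq(1+4\eta)H\quad\text{and}\quad|\phi''|\leq CH\qquad\text{on }[-2x_0,2x_0].
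\end{equation}
An integration by parts then gives $\int_{-x_0}^{x_0}\sin^2\phi=x_0+O(1/H)$.

\emph{Step 3: filtering.} Let $\epsilon>0$. Choose a real, even, compactly supported $C^\infty$ function $\chi$ such that
\begin{equation*}
\Phi_\chi(s)\geq\tfrac12\ \text{ for }|s|\leq1+4\eta,\qquad|s|^\beta|\Phi_\chi(s)|\leq\epsilon\ \text{ for }|s|\geq1+5\eta .
\end{equation*}
Such a function exists because compactly supported functions are dense in the Schwartz space. Define $g(x)=\int g_0(x-y/H)\chi(y)dy$. For large $m$, $g$ is supported in $[-2a,2a]$ and $|g|\leq\|\chi\|_1\Ec_\zeta$. It inherits (b) from $g_0$.

For $|x|\leq x_0$ and $y$ in the support of $\chi$, \eqref{eq:phase} gives $\phi(x-y/H)=\phi(x)-y\phi'(x)/H+O(1/H)$. As $\chi$ is even,
\begin{equation*}
g(x)=\Phi_\chi\big(\phi'(x)/H\big)\sin\phi(x)+O(1/H)\qquad(|x|\leq x_0).
\end{equation*}
Hence $\|g\|_2^2\geq x_0/5$ for large $m$, which completes (a). Since $\Phi_g(t)=\Phi_{g_0}(t)\Phi_\chi(t/H)$, splitting the integral at $|t|=(1+5\eta)H$ gives
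\begin{align*}
\int|t|^{2\beta}|\Phi_g|^2
&\leq\big((1+5\eta)H\big)^{2\beta}\int|\Phi_g|^2+\epsilon^2H^{2\beta}\int|\Phi_{g_0}|^2\\
&\leq\Big((1+5\eta)^{2\beta}+\frac{20\mu_1\epsilon^2}{x_0}\Big)H^{2\beta}\int|\Phi_g|^2 .
\end{align*}
The number $x_0$ does not depend on $\epsilon$, so a small enough $\epsilon$ yields (c).
\end{proof}

\emph{The two hypotheses.} Let $g$ be given by Lemma \ref{lem:osc} with $m=m_n$, so that $H=h_n$. Put $\gamma=g^\sharp$. We use (c), the product form of $\Phi_\gamma$, and the inequality
\begin{equation*}
(1+\|t\|^2)^\beta\leq\lambda|t_1|^{2\beta}+C(1+t_2^2+\dots+t_d^2)^\beta .
\end{equation*}
They give
\begin{equation*}
\|\gamma\|_{(\beta)}^2\leq(2\pi)^dB_n\|\gamma\|_2^2,\qquad B_n=\lambda\big(\lambda^2(1+6\eta)h_n\big)^{2\beta}+C .
\end{equation*}
Define $\theta_n>0$ and $f_\pm$ by
\begin{equation*}
\|\theta_n\gamma\|_2^2=\frac{L-L_0-2\eta}{(2\pi)^dB_n},\qquad f_\pm=f_0\pm\theta_n\gamma .
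\end{equation*}
By (a), $\theta_n\to0$. So Lemma \ref{lem:room} shows that $f_\pm$ are densities in $\Tc$ for large $n$.

The sequence $\theta_n\gamma$ is bounded for $\|\cdot\|_{(\beta)}$ and tends to $0$ in $L^2$. It therefore tends to $0$ weakly for the scalar product of $\|\cdot\|_{(\beta)}$. Hence
\begin{equation*}
\|f_\pm\|_{(\beta)}^2\leq(L_0+\eta)+(L-L_0-2\eta)+o(1),
\end{equation*}
and $f_\pm\in\Psi(\Tc,\beta,L)$ for large $n$.

\emph{They cannot be distinguished.} The entire function $(z-\sin z)/z^3$ is bounded by $Ce^{|\operatorname{Im}z|}/(1+|z|^2)$ on $\C$. On $\R$ it is at least $c/(1+y^2)$. It follows that
\begin{equation*}
|q(y+z)|\leq Ce^{3|z|}q(y)\qquad(y\in\R,\ z\in\C).
\end{equation*}
Let $F_y(x)$ be the density of $Y$ at $y\in\R^{2d}$ given $X=x$, under the noise $\Q_\sigma$. It is a product of $2d$ rescaled translates of $q$. With $B=6/\sigma$, we thus have
\begin{equation}
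\label{eq:Fy}
|F_y(x+z)|\leq Ce^{B\|z\|_1}F_y(x)\qquad(x\in\R^d,\ z\in\C^d).
\end{equation}
Let $p_0(y)=\int f_0F_y$ and $p_\pm(y)=\int f_\pm F_y$ be the corresponding densities of $Y$. Taking $z=-x$ in \eqref{eq:Fy} gives $p_0(y)\geq cF_y(0)$.

On the support of $\gamma$, the coordinates $x_2,\dots,x_d$ are bounded and $|x_1|\leq2a$. By \eqref{eq:Fy} and Cauchy's estimate with radius $k/B$, the $k$-th Taylor coefficient of $x_1\mapsto F_y(x)$ at $0$ is at most $C(eB/k)^kF_y(0)$. By (b), the terms of order $k\leq N$ integrate to zero against $\gamma$. Since $\|\gamma\|_1\leq C$ and $N/a\geq\eta h_n\to\infty$,
\begin{equation*}
\Big|\frac{p_\pm(y)}{p_0(y)}-1\Big|\leq C\sum_{k>N}\Big(\frac{2eBa}{k}\Big)^k\leq C\Big(\frac{2eB}{\eta h_n}\Big)^N .
\end{equation*}
By \eqref{eq:Hbounds}, $N\geq(1+\eta)m_n$. By \eqref{eq:hn}, the right side is then at most $n^{-(1+\eta)/2+o(1)}$, uniformly in $y$. So $\chi^2(p_\pm,p_0)=o(1/n)$, and
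\begin{equation*}
\chi^2(p_\pm^{\otimes n},p_0^{\otimes n})=\big(1+\chi^2(p_\pm,p_0)\big)^n-1\longrightarrow0 .
\end{equation*}
In particular $\int\min(p_+^{\otimes n},p_-^{\otimes n})\to1$.

\emph{Conclusion.} Every estimator satisfies $\frac12\|\widehat f-f_+\|_2^2+\frac12\|\widehat f-f_-\|_2^2\geq\|\theta_n\gamma\|_2^2$. Hence
\begin{equation*}
\max_\pm\E_{f_\pm,\Q_\sigma}\|\widehat f-f_\pm\|_2^2\geq\|\theta_n\gamma\|_2^2\int\min(p_+^{\otimes n},p_-^{\otimes n})=(1-o(1))\frac{L-L_0-2\eta}{(2\pi)^dB_n}.
\end{equation*}
Multiply by $h_n^{2\beta}$, let $n\to\infty$, and then let $\eta\to0$. \qed

\subsection{Proof of Theorem \ref{thm:id}}
\label{proof:id}

(i) Near the origin, none of the six characteristic functions vanishes. Computing $\psi(s,t)/(\psi(s,0)\psi(0,t))$ in both representations shows that $\varrho=\Phi_{X'}/\Phi_X$ satisfies $\varrho(s+t)=\varrho(s)\varrho(t)$ near the origin. Since $\varrho$ is continuous and $\varrho(-t)=\overline{\varrho(t)}$, there is $v\in\R^d$ such that $\varrho(t)=e^{iv^\top t}$ near the origin.

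For a unit vector $u$, apply Proposition \ref{prop:extra} with $\delta=0$ to $Z=u^\top X/4$ and $Z'=u^\top(X'-v)/4$. This is allowed by \eqref{eq:expQ}. Letting $m\to\infty$ gives $\Phi_Z=\Phi_{Z'}$ on $\R$. So $X'-v$ has the law of $X$.

It remains to identify the noise. We use the Denjoy--Carleman theorem \cite[Theorem 19.11]{Ru87}: under \textbf{(C)}, a smooth function on $\R$ with $\|\varphi^{(k)}\|_\infty\leq A\lambda^kM_k$ for all $k$ is identically zero if it vanishes on an interval. By (T1), this applies to $s\mapsto\Phi_X(su)$, which equals $1$ at $0$. So $\Phi_X$ is nonzero on a dense subset of $\R^d$. On this set, equality of the laws of $Y^{(j)}$ gives $\Phi_{\varepsilon'^{(j)}}(t)=e^{-iv^\top t}\Phi_{\varepsilon^{(j)}}(t)$. By continuity, the same holds everywhere.

(ii) We keep the notation of Section \ref{proof:lower}. Let $D=2/\mu_1+\sum_k1/\mu_k$, which is finite, and let $T>D+4/\sigma$. Consider the classical product
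\begin{equation*}
g(x)=\cos(Tx)\,\sinc^2(x/\mu_1)\prod_{k\geq1}\sinc(x/\mu_k).
\end{equation*}
We have $g(0)=1$ and $|g|\leq\Ec$. Moreover, $\Phi_g$ is supported in $\{T-D\leq|t|\leq T+D\}$. In particular $\int g=\int xg=0$ and $\|g^\sharp\|_{(\beta)}<\infty$. By Lemma \ref{lem:room}, for small $\theta>0$ the functions $f_0\pm\theta g^\sharp$ are distinct elements of $\Psi(\Tc,\beta,L)$. Their characteristic functions agree on $\{|t_1|\leq4/\sigma\}$.

The density $q$ is entire of exponential type $2$. By the Paley--Wiener theorem, $\Phi_{\varepsilon^{(1)}}(s)\Phi_{\varepsilon^{(2)}}(t)$ vanishes under $\Q_\sigma$ unless $|s_1|$ and $|t_1|$ are both at most $2/\sigma$. The two densities therefore give the same function $\psi$. \qed

\subsection{Proof of Corollary \ref{cor:examples}}
\label{proof:cor}

The classes (E1) to (E3) are convex. They are weakly closed by Fatou's lemma and uniform integrability. Properties (T1) and (T2) are immediate for (E1). For (E3), they follow from $\E\|X\|^k\leq Bk!\,\vartheta^{-k}$ and from the expansion of the exponential.

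Consider (E2), and put $\alpha=1-1/\rho$. The sequence $M_k=(S/e)^kk^{\alpha k}$ is log-convex, and $\mu_k\sim Se^{-1/\rho}k^\alpha$. By Stirling's bounds,
\begin{equation*}
M_k\leq k!\,S^kk^{-k/\rho}\leq e\sqrt k\,M_k\qquad(k\geq1).
\end{equation*}
For a multi-index $j$ of length $k$ we have $(k!/j!)\,|\E[X^j]|\leq\E\|X\|_1^k$, which gives (T2). For even $k\geq2$, the multinomial formula gives $\E(u^\top X)^k\leq(k+1)^de\sqrt k\,M_k$. Odd $k$ follow by the Cauchy--Schwarz inequality, since $\mu_{k+1}/\mu_k$ is bounded. This gives (T1).

To compute $h_n$, let $\mathcal N(x)$ be the number of indices $k$ with $\mu_k<x$. Then
\begin{equation*}
\kappa(b)=\frac2\pi\int_0^{\pi/2}\mathcal N(b\sin\theta)\,d\theta .
\end{equation*}

(a) If $\rho=1$, then $a_s=S/e$ for all $s$, and $H(m)=em/S$. If $\rho>1$, then $\mathcal N(x)\sim(e^{1/\rho}x/S)^{1/\alpha}$. By dominated convergence, $\kappa(b)\sim(c_\rho e^{1/\rho}b/S)^{1/\alpha}$, and so $a_s\sim Se^{-1/\rho}s^\alpha/c_\rho$. In both cases $H(m)\sim\rho c_\rho(em)^{1/\rho}/S$. Then \eqref{eq:hn} gives $m_n\sim\rho\log n/(2\log\log n)$, and the formula follows.

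(b) Here $\mathcal N(x)\sim\vartheta x$. So $\kappa(b)\sim2\vartheta b/\pi$ and $H(m)\sim(2\vartheta/\pi)\log m$.

(c) Here $\mathcal N(x)\sim\vartheta x/\log x$. So $a_s\sim\pi s\log s/(2\vartheta)$ and $H(m)\sim(2\vartheta/\pi)\log\log m$.

In cases (b) and (c), \eqref{eq:hn} gives $\log m_n\sim\log\log n$, which concludes the proof. \qed

\begin{thebibliography}{BDM18}

\bibitem[BDM18]{BDM18} D.~Batenkov, L.~Demanet and H.~N.~Mhaskar. Stable soft extrapolation of entire functions. arXiv:1806.09749, 2018.

\bibitem[BR99]{BR99} V.~S.~Buyarov and E.~A.~Rakhmanov. Families of equilibrium measures in an external field on the real axis. \emph{Sb. Math.} 190 (1999), 791--802.

\bibitem[BT08]{BT08} C.~Butucea and A.~B.~Tsybakov. Sharp optimality in density deconvolution with dominating bias, I and II. \emph{Theory Probab. Appl.} 52 (2008). arXiv:math/0409471.

\bibitem[CGL24]{CGL24} J.~Capitao-Miniconi, \'E.~Gassiat and L.~Leh\'ericy. Deconvolution of repeated measurements corrupted by unknown noise. arXiv:2409.02014, 2024.

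\bibitem[CK15]{CK15} F.~Comte and J.~Kappus. Density deconvolution from repeated measurements without symmetry assumption on the errors. \emph{J. Multivariate Anal.} 140 (2015), 31--46.

\bibitem[EW12]{EW12} K.~Evdokimov and H.~White. Some extensions of a lemma of Kotlarski. \emph{Econometric Theory} 28 (2012), 925--932.

\bibitem[GG21]{GG21} C.~Gaillac and E.~Gautier. Nonparametric classes for identification in random coefficients models when regressors have limited variation. arXiv:2105.11720, 2021.

\bibitem[GLL22]{GLL22} \'E.~Gassiat, S.~Le~Corff and L.~Leh\'ericy. Deconvolution with unknown noise distribution is possible for multivariate signals. \emph{Ann. Statist.} 50 (2022), 303--323.

\bibitem[Hye41]{Hy41} D.~H.~Hyers. On the stability of the linear functional equation. \emph{Proc. Nat. Acad. Sci. U.S.A.} 27 (1941), 222--224.

\bibitem[IN20]{IN20} M.~Isaev and R.~G.~Novikov. Stability estimates for reconstruction from the Fourier transform on the ball. arXiv:2007.12013, 2020.

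\bibitem[Kot67]{Ko67} I.~Kotlarski. On characterizing the gamma and the normal distribution. \emph{Pacific J. Math.} 20 (1967), 69--76.

\bibitem[KW25]{KW25} F.~Koehler and B.~Wu. Constructive approximation under Carleman's condition, with applications to smoothed analysis. arXiv:2512.04371, 2025.

\bibitem[LV98]{LV98} T.~Li and Q.~Vuong. Nonparametric estimation of the measurement error model using multiple indicators. \emph{J. Multivariate Anal.} 65 (1998), 139--165.

\bibitem[Mei07]{Me07} A.~Meister. Deconvolving compactly supported densities. \emph{Math. Methods Statist.} 16 (2007), 63--76.

\bibitem[Neu07]{Ne07} M.~H.~Neumann. Deconvolution from panel data with unknown error distribution. \emph{J. Multivariate Anal.} 98 (2007), 1955--1968.

\bibitem[Rud87]{Ru87} W.~Rudin. \emph{Real and Complex Analysis}, third edition. McGraw-Hill, 1987.

\end{thebibliography}

\end{document}
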